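# A short proof of Descombes' theorem on flats in spaces with bicombings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Descombes proved that a proper cocompact metric space with a conical bicombing contains every finite-dimensional normed space whose unit ball appears in it asymptotically. We prove this using only the contraction principle, the pigeonhole principle and a diagonal subsequence. No barycenters, Lipschitz extensions or measure theory are needed. The argument also gives a quantitative statement that requires neither properness nor cocompactness.

## 1. Introduction

A *bicombing* on a metric space $(X,d)$ assigns to each pair $a,b\in X$ a constant speed geodesic $\sigma(a,b,\cdot)\colon[0,1]\to X$ from $a$ to $b$, such that

$$
d\big(\sigma(a,b,t),\sigma(a',b',t)\big)\le(1-t)\,d(a,a')+t\,d(b,b') \tag{1}
$$

for all $a,b,a',b'\in X$ and $t\in[0,1]$. We do not assume that $\sigma$ is reversible, consistent or equivariant. Taking $a'=b'=c$ gives

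$$
d\big(\sigma(a,b,t),c\big)\le(1-t)\,d(a,c)+t\,d(b,c). \tag{2}
$$

**Theorem 1** (Descombes [3, Theorem 1.1]). *Let $X$ be a proper metric space with a bicombing and cocompact isometry group. Let $V=(\mathbb R^n,\|\cdot\|)$ be a normed space. Suppose there are sets $S_k\subset X$ and positive numbers $R_k\to\infty$ such that $R_k^{-1}S_k$ converges to the unit ball of $V$ in the Gromov–Hausdorff topology. Then $V$ embeds isometrically in $X$.*

### Previous work

Anderson and Schroeder [1] obtained flats from quasiflats in manifolds of nonpositive curvature. Kleiner [10, Theorem D and Proposition 10.22] treated Busemann spaces, using properties of Busemann functions that fail for general bicombings. Descombes and Lang [4] gave direct proofs of the related flat plane and flat torus theorems for consistent bicombings.

The only proof of Theorem 1 in full generality that I know is the one in [3]. It has five stages.

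1. Replace the bicombing by a reversible one.
2. Construct a barycenter map that is 1-Lipschitz for the Wasserstein distance, following Es-Sahib–Heinich [5] and Navas [12], and use it to define an $X$-valued integral. See [2, Section 2] for a later account of these barycenters.
3. Make the approximate embeddings of large balls uniformly Lipschitz, by extension from a grid.
4. Make them 1-Lipschitz, by convolution and a transport estimate.
5. Find a good base point, using the theorems of Rademacher and Fubini and the Lebesgue density theorem, and pass to a limit.

### What is new

We keep Descombes' overall plan: smooth the map, then find a place where it does not collapse. The work of stages 1–4 is done instead by solving the fixed point equation

$$
g(x)=\sigma\big(g(x+v),f(x),t\big).
$$

Its solution $g$ satisfies an almost sharp upper bound for steps by the vector $v$, and it inherits the upper bounds of $f$ for all other steps. So finitely many vectors can be treated one after another. Since we handle one finite subset of $V$ at a time, the analysis in stage 5 reduces to a finite sum. None of the approximating maps needs to be continuous or measurable.

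The *distortion* of a map $h$ between metric spaces is $\sup_{x,y}|d(h(x),h(y))-d(x,y)|$. Write $B(R)$ for the closed ball of radius $R$ about $0\in V$. We prove the following quantitative statement, from which Theorem 1 follows by compactness.

**Theorem 2.** *Let $F$ be a finite subset of a real normed space $V$ of any dimension. There is a constant $K$ with the following property. Let $X$ be a complete metric space with a bicombing, let $0<\varepsilon<1$, and let $R\ge\varepsilon^{-2}$. If some map $\Phi\colon B(R)\to X$ has distortion at most $\varepsilon^3R$, then some map $F\to X$ has distortion at most $K\varepsilon$.*

Perturbing a nonexpansive map to a contraction, in order to find points of almost minimal displacement, is a known device. See Kohlberg–Neyman [11] and, for metric spaces, Gaubert–Vigeral [7] and Karlsson [8]. We apply it to translations acting on a space of maps. The finite sum is a simple instance of the pigeonhole argument used in coarse differentiation, as in [6].

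Sections 2 and 3 contain the complete proofs of Theorems 1 and 2 and use no result from the references. Section 4 is a supplement, which removes measure theory also from the deduction that quasiflats give flats.

## 2. Smoothing along one vector

Let $V$ be a normed space and $X$ a complete metric space with a bicombing $\sigma$. The set $\mathcal B$ of all maps $V\to X$ with bounded image is complete in the metric

$$
D(f,g)=\sup_{x\in V}d(f(x),g(x)).
$$

For $f\in\mathcal B$ and $w\in V$ put

$$
\ell_f(w)=\sup_{x\in V}d\big(f(x),f(x+w)\big)<\infty .
$$

**Lemma 3.** *Suppose $f\in\mathcal B$ satisfies $\ell_f(w)\le\|w\|+C$ for all $w\in V$. For every $v\in V$ and $t\in(0,1]$ there is $g\in\mathcal B$ such that*

- **(a)** $\ell_g(w)\le\ell_f(w)$ *for all* $w\in V$;
- **(b)** $\ell_g(v)\le\|v\|+tC$;
- **(c)** $D(f,g)\le C+\|v\|/t$.

*Proof.* Define $(Th)(x)=\sigma(h(x+v),f(x),t)$. By (2), $T$ maps $\mathcal B$ to itself. By (1), it is $(1-t)$-Lipschitz. So it has a fixed point $g\in\mathcal B$:

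$$
g(x)=\sigma\big(g(x+v),f(x),t\big)\qquad\text{for all }x\in V. \tag{3}
$$

Applying (1) to $g(x)$ and $g(x+w)$ gives $\ell_g(w)\le(1-t)\ell_g(w)+t\ell_f(w)$. This proves (a).

Next put

$$
M=\sup_{x,y\in V}\big[d(g(x),f(y))-\|x-y\|\big],
$$

which is finite because $f$ and $g$ are bounded. By (2) and (3),

$$
\begin{aligned}
d(g(x),f(y))&\le(1-t)\,d(g(x+v),f(y))+t\,d(f(x),f(y))\\
&\le(1-t)\big(\|x-y\|+\|v\|+M\big)+t\big(\|x-y\|+C\big).
\end{aligned}
$$

Hence $M\le(1-t)(\|v\|+M)+tC$, that is,

$$
t\,(M+\|v\|)\le\|v\|+tC.
$$

Since $D(f,g)\le M$, this proves (c). Finally, the geodesic in (3) has constant speed, so

$$
d(g(x+v),g(x))=t\,d(g(x+v),f(x))\le t\,(M+\|v\|)\le\|v\|+tC.
$$

This proves (b). ∎

For the linear bicombing of a Banach space, the solution of (3) is $g(x)=t\sum_{j\ge0}(1-t)^jf(x+jv)$. An average with geometric weights can be built from two-point averages alone, which is why no barycenter is needed.

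## 3. Proofs of the theorems

### Proof of Theorem 2

We may assume $|F|\ge2$. List the pairs of distinct points of $F$ as $(p_i,q_i)$ for $1\le i\le m$, and put

$$
v_i=q_i-p_i,\qquad L=\max_{p\in F}\|p\|+\sum_{i=1}^m\|v_i\|.
$$

We use the parameters

$$
C=\varepsilon^3R,\qquad t=\frac1{\varepsilon^2R},\qquad N=\lceil\varepsilon R\rceil.
$$

Then $t\le1$, $tC=\varepsilon$, and $\varepsilon R\le N\le2\varepsilon R$.

**Step 1: a map defined on all of $V$.** Define $\rho\colon V\to B(R)$ by

$$
\rho(x)=\frac{x}{1+\|x\|/R}.
$$

Clearly $\|\rho(x)-x\|\le\|x\|^2/R$. Also $\rho$ is 1-Lipschitz. Indeed, let $a=\|x\|/R$ and $b=\|y\|/R$, with $a\ge b$. Then $(a-b)\|y\|\le b\|x-y\|$, so

$$
\|\rho(x)-\rho(y)\|=\frac{\|(1+b)(x-y)-(a-b)y\|}{(1+a)(1+b)}
\le\frac{1+2b}{(1+b)^2}\,\|x-y\|\le\|x-y\|.
$$

Therefore $f=\Phi\circ\rho$ lies in $\mathcal B$ and satisfies $\ell_f(w)\le\|w\|+C$ for all $w$. Moreover,

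$$
d(f(x),f(y))\ge\|x-y\|-C-\frac{\|x\|^2+\|y\|^2}{R}\qquad\text{for all }x,y\in V. \tag{4}
$$

**Step 2: upper bounds everywhere.** Starting from $f$, apply Lemma 3 successively with $v=v_1,\dots,v_m$, always with the same $C$ and $t$. By (a), each application preserves both the hypothesis of the lemma and the bounds (b) already obtained. The final map $g$ satisfies

$$
\ell_g(v_i)\le\|v_i\|+\varepsilon\qquad(1\le i\le m). \tag{5}
$$

By (c), $D(f,g)\le mC+L/t\le(m+L)\varepsilon^2R$. For $x,y\in B(LN)$, the fraction in (4) is at most $8L^2\varepsilon^2R$. Since $C\le\varepsilon^2R\le\varepsilon N$, we obtain

$$
d(g(x),g(y))\ge\|x-y\|-A\varepsilon N\qquad\text{for all }x,y\in B(LN), \tag{6}
$$

where $A=1+8L^2+2(m+L)$.

**Step 3: lower bounds somewhere.** For $z\in V$ define

$$
e_i(z)=\|v_i\|+\varepsilon-d\big(g(z+p_i),g(z+q_i)\big).
$$

By (5), $e_i(z)\ge0$. For $j\in\{0,\dots,N-1\}^m$ put $z_j=j_1v_1+\dots+j_mv_m$. We average over the indices $j$, so it does not matter whether the points $z_j$ are distinct.

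Fix $i$ and all the coordinates $j_k$ with $k\ne i$. Put $x=p_i+\sum_{k\ne i}j_kv_k$. Both $x$ and $x+Nv_i$ lie in $B(LN)$. The triangle inequality and (6) give

$$
\begin{aligned}
\sum_{j_i=0}^{N-1}e_i(z_j)
&=N(\|v_i\|+\varepsilon)-\sum_{s=0}^{N-1}d\big(g(x+sv_i),\,g(x+(s+1)v_i)\big)\\
&\le N(\|v_i\|+\varepsilon)-d\big(g(x),g(x+Nv_i)\big)\\
&\le(1+A)\varepsilon N.
\end{aligned}
$$

Thus, for each $i$, the average of $e_i(z_j)$ over all $j$ is at most $(1+A)\varepsilon$. With $K=m(1+A)$, some $z=z_j$ therefore satisfies $\sum_ie_i(z)\le K\varepsilon$. The terms are nonnegative, so $0\le e_i(z)\le K\varepsilon$ for every $i$. Hence

$$
\big|\,d(g(z+p_i),g(z+q_i))-\|p_i-q_i\|\,\big|=|\varepsilon-e_i(z)|\le K\varepsilon\qquad(1\le i\le m).
$$

So the map $p\mapsto g(z+p)$ has distortion at most $K\varepsilon$ on $F$. ∎

### Proof of Theorem 1

After rescaling, Gromov–Hausdorff convergence provides maps $B(R_k)\to X$ of distortion $o(R_k)$. The proper space $X$ is complete. Thus, for any $\varepsilon\in(0,1)$, Theorem 2 applies with $R=R_k$ once $k$ is large. It follows that every finite subset of $V$ maps to $X$ with arbitrarily small distortion.

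Let $x_0,x_1,\dots$ be dense in $V$. For $k\ge1$ choose $h_k\colon\{x_0,\dots,x_k\}\to X$ of distortion at most $1/k$. By cocompactness, after composing with isometries we may assume that all the points $h_k(x_0)$ lie in one compact set. Then the sequence $(h_k(x_i))_k$ is bounded for each $i$.

By properness and a diagonal argument, a subsequence of $(h_k)$ converges at every $x_i$. The limit preserves distances. Since $X$ is complete, it extends to an isometric embedding $V\to X$. ∎

## 4. Supplement: from quasiflats to flats

Descombes combines Theorem 1 with metric differentiation (see Kirchheim [9]) to obtain the following result.

**Corollary 4** ([3, Theorem 3.4]). *Let $X$ be a proper metric space with a bicombing and cocompact isometry group. For $n\ge1$ the following are equivalent.*

- **(i)** *Some $n$-dimensional normed space embeds isometrically in $X$.*
- **(ii)** *$\mathbb R^n$ embeds quasi-isometrically in $X$.*
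- **(iii)** *$\mathbb R^n$ has a bi-Lipschitz embedding into some asymptotic cone of $X$.*
- **(iv)** *The unit ball of some $n$-dimensional normed space is a Gromov–Hausdorff limit of sets $r_k^{-1}Z_k$, where $r_k\to0$ and the $Z_k$ lie in an asymptotic cone of $X$.*
- **(v)** *The hypothesis of Theorem 1 holds for some norm on $\mathbb R^n$.*

The next lemma replaces metric differentiation. Its proof uses the familiar idea of maximizing a directional derivative (compare Preiss [13]).

**Lemma 5.** *Let $\mathcal K$ be a nonempty set of metrics on $\mathbb R^n$ that is compact under pointwise convergence. Suppose it is invariant under the operations*

$$
\delta\mapsto\delta_{a,\lambda},\qquad\delta_{a,\lambda}(x,y)=\lambda^{-1}\delta(a+\lambda x,a+\lambda y)\qquad(a\in\mathbb R^n,\ \lambda>0).
$$

*Then $\mathcal K$ contains the metric of a norm.*

*Proof.* By compactness and Zorn's lemma, we may assume that $\mathcal K$ is minimal among nonempty compact invariant sets. Put $\|v\|=\max_{\delta\in\mathcal K}\delta(0,v)$. Invariance gives $\|\lambda v\|=\lambda\|v\|$ for $\lambda>0$, and

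$$
\max_{\delta\in\mathcal K}\delta(x,y)=\|y-x\|. \tag{7}
$$

A maximum of metrics is a metric, so $\|\cdot\|$ is a norm. For $v\in\mathbb R^n$ let

$$
\mathcal K_v=\{\delta\in\mathcal K:\ \delta(x,x+sv)=s\|v\|\text{ for all }x\in\mathbb R^n,\ s\ge0\}.
$$

This set is closed and invariant. It suffices to show that it is nonempty. Then minimality gives $\mathcal K_v=\mathcal K$ for every $v$, so every member of $\mathcal K$ is the metric of $\|\cdot\|$.

Choose $\alpha\in\mathcal K$ with $\alpha(0,v)=\|v\|$. By (7) and the triangle inequality, $\alpha(0,sv)=s\|v\|$ for $0\le s\le1$. Hence a cluster point $\beta\in\mathcal K$ of the sequence $(\alpha_{0,1/k})_k$ satisfies $\beta(0,sv)=s\|v\|$ for all $s\ge0$.

Fix $x$ and put $u(r)=r\|v\|-\beta(0,x+rv)$ for $r\ge0$. By (7) and the triangle inequality, $u$ is nondecreasing and at most $\|x\|$, so it converges as $r\to\infty$. For $s\ge0$,

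$$
s\|v\|\ \ge\ \beta\big(x+kv,\,x+(k+s)v\big)\ \ge\ s\|v\|-\big(u(k+s)-u(k)\big).
$$

The right side tends to $s\|v\|$ as $k\to\infty$. Thus every cluster point of $(\beta_{kv,1})_k$ lies in $\mathcal K_v$. ∎

*Proof of Corollary 4.* The implication (i)⇒(ii) is clear. Passing to an asymptotic cone with fixed base point gives (ii)⇒(iii) and (i)⇒(iv). Theorem 1 gives (v)⇒(i). It remains to deduce (v) from each of (iii) and (iv).

Call a metric space $Y$ *visible* if, for every finite $F\subset Y$ and every $\varepsilon>0$, there are $R>1/\varepsilon$ and a map $F\to(X,d/R)$ of distortion less than $\varepsilon$. Three facts follow directly from the definition.

- Every asymptotic cone of $X$ is visible.
- Subsets and rescalings of visible spaces are visible.
- If every finite subset of $Y$ maps to visible spaces with arbitrarily small distortion, then $Y$ is visible.

If the unit ball of a norm on $\mathbb R^n$ is visible, then (v) holds: apply the definition to a finite $1/k$-net with $\varepsilon=1/k$, and let $S_k$ be its image. Together with the three facts, this gives (iv)⇒(v).

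Now assume (iii). Let $\mathcal K$ be the set of metrics $\delta$ on $\mathbb R^n$ such that $(\mathbb R^n,\delta)$ is visible and

$$
c^{-1}|x-y|\le\delta(x,y)\le c\,|x-y|\qquad\text{for all }x,y.
$$

By (iii), we can fix $c\ge1$ so that $\mathcal K$ is nonempty. It is invariant by the second fact. It is closed by the third, and hence compact by Tychonoff's theorem. Lemma 5 gives a visible $n$-dimensional normed space, and (v) follows. ∎
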